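\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cL}{\mathcal L}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Grit}{\operatorname{Grit}}
\newcommand{\Borch}{\operatorname{Borch}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[An elementary proof of the theta block conjecture]{An elementary proof of the theta block conjecture for paramodular forms}
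\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
H. Wang proved that the Gritsenko lifts of two infinite series of theta blocks, of weights $2$ and $3$, are Borcherds products. Wang and Williams later extended this to all pure theta blocks of $q$-order one and positive weight. We give a short proof of Wang's theorems which also yields the whole theta block conjecture. It compares two formal power series, using their symmetry and an elementary lower bound for the weight of a weak Jacobi form. The divisors of the two lifts play no role.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $N\geq 1$, write $M_k(\Gamma_N)$ for the space of holomorphic Siegel modular forms of weight $k$ on the paramodular group
$$
\Gamma_N=\Sp_2(\QQ)\cap
\begin{pmatrix}
\ZZ & N\ZZ & \ZZ & \ZZ\\
\ZZ & \ZZ & \ZZ & N^{-1}\ZZ\\
\ZZ & N\ZZ & \ZZ & \ZZ\\
N\ZZ & N\ZZ & N\ZZ & \ZZ
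\end{pmatrix}.
$$
Jacobi forms of index $N$ give rise to paramodular forms in two ways. The Gritsenko lift \cite{Gri94} of a holomorphic Jacobi form is a series. The Borcherds lift \cite{Bor95, GN98} of a weakly holomorphic Jacobi form of weight $0$ is an infinite product. We are concerned with cases in which the series equals the product.

Put $q=e^{2\pi i\tau}$ and $\zeta^\nu=e^{2\pi i\nu z}$. Let $\eta=q^{1/24}\prod_{n\geq1}(1-q^n)$, $\Delta=\eta^{24}$, and
\begin{equation}\label{eq:theta}
\begin{aligned}
\vartheta(\tau,z)&=\sum_{\nu\in\frac12+\ZZ}(-1)^{\nu-\frac12}q^{\nu^2/2}\zeta^{\nu}\\
&=q^{\frac18}(\zeta^{\frac12}-\zeta^{-\frac12})\prod_{n\geq1}(1-q^n)(1-q^n\zeta)(1-q^n\zeta^{-1}).
\end{aligned}
\end{equation}
We abbreviate $\vartheta(\tau,az)$ to $\vartheta_a$. A \emph{pure theta block} is a finite product of factors $\eta$ and $\vartheta_a/\eta$ with integers $a\neq 0$ (see \cite{GSZ19}). Those of $q$-order one are the functions
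\begin{equation}\label{eq:block}
\phi_{\mathbf d}=\eta^{24-3r}\vartheta_{d_1}\cdots\vartheta_{d_r},\qquad \mathbf d=(d_1,\dots,d_r)\in(\ZZ\setminus\{0\})^r .
\end{equation}
The weight of $\phi_{\mathbf d}$ is $12-r$ and its index is $\frac12\sum_j d_j^2$. The following statement was proposed by Gritsenko, Poor and Yuen \cite{GPY15}.

\smallskip
\noindent
{\bf Theta block conjecture.}
{\it Suppose that $\phi_{\mathbf d}$ is a holomorphic Jacobi form whose weight $k$ and index $N$ are positive integers. Then, with $T_-(2)$ the Hecke operator which doubles the index,
$$
\Grit(\phi_{\mathbf d})=\Borch\left(-\frac{\phi_{\mathbf d}|T_-(2)}{\phi_{\mathbf d}}\right)\in M_k(\Gamma_N).
$$}

Changing the sign of one $d_j$ negates $\phi_{\mathbf d}$ and leaves the input of $\Borch$ unchanged. So a sign convention is needed once negative $d_j$ are allowed. Throughout, we choose the sign of the Borcherds product so that its first Fourier--Jacobi coefficient is $\phi_{\mathbf d}$ rather than $-\phi_{\mathbf d}$. For positive $d_j$ this is the usual normalization.

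The conjecture was proved for $k\geq4$ in \cite{GPY15}, for the series of type $3A_2$ in \cite{Gri18}, and for the series of type $A_4$ in \cite{GW20}. Wang \cite{Wan19} treated the types $A_1\oplus B_3$ and $2A_1\oplus B_2\oplus A_2$ by means of Scheithauer's reflective modular forms and invariants of the Weil representation. Dittmann and Wang \cite{DW20} then covered all eight series attached to root systems. The general case is due to Wang and Williams \cite[Theorem 1.3]{WW21}, whose proof is the simplest we know of and the closest to ours. They observed that one should work with
$$
\Theta_r(\tau,\fz)=\eta(\tau)^{24-3r}\prod_{j=1}^r\vartheta(\tau,z_j),\qquad 1\leq r\leq 11,
$$
even though this is only a weak Jacobi form for $r>8$. They apply Borcherds' singular additive and multiplicative lifts on the lattice $2U\oplus D_r$ and compare the zeros and poles of the resulting meromorphic forms. They conclude by a K\"ocher principle for hyperplane arrangements satisfying Looijenga's condition.

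Our purpose is to give an elementary proof of the two main theorems of \cite{Wan19}, which read as follows.

\begin{theorem}\label{th:wt2}
For every $\mathbf a\in\ZZ^4$ the function
\begin{align*}
\varphi_{2,\mathbf a}=\eta^{-6}\,&\vartheta_{2a_1+a_2+a_4}\vartheta_{a_2}\vartheta_{a_2+a_3}\vartheta_{a_2+2a_3+2a_4}\vartheta_{a_2+a_3+a_4}\\
&\cdot\vartheta_{a_2+a_3+2a_4}\vartheta_{a_3}\vartheta_{a_3+a_4}\vartheta_{a_3+2a_4}\vartheta_{a_4}
\end{align*}
is a holomorphic Jacobi form of weight $2$ and index
$$
N(\mathbf a)=2a_1^2+2a_1a_2+2a_1a_4+3a_2^2+5a_2a_3+6a_2a_4+5a_3^2+10a_3a_4+8a_4^2 .
$$
If $\varphi_{2,\mathbf a}\neq0$, then
$$
\Grit(\varphi_{2,\mathbf a})=\Borch\left(-\frac{\varphi_{2,\mathbf a}|T_-(2)}{\varphi_{2,\mathbf a}}\right)\in M_2(\Gamma_{N(\mathbf a)}).
$$
\end{theorem}

\begin{theorem}\label{th:wt3}
For every $\mathbf b\in\ZZ^6$ the function
$$
\varphi_{3,\mathbf b}=\eta^{-3}\vartheta_{b_1}\vartheta_{2b_2+b_3-b_1}\vartheta_{b_3}\vartheta_{b_3+b_4}\vartheta_{b_3+2b_4}\vartheta_{b_4}\vartheta_{b_5}\vartheta_{b_6}\vartheta_{b_5+b_6}
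$$
is a holomorphic Jacobi form of weight $3$ and index
$$
N(\mathbf b)=b_1^2-2b_1b_2-b_1b_3+2b_2^2+2b_2b_3+2b_3^2+3b_3b_4+3b_4^2+b_5^2+b_5b_6+b_6^2 .
$$
If $\varphi_{3,\mathbf b}\neq0$, then
$$
\Grit(\varphi_{3,\mathbf b})=\Borch\left(-\frac{\varphi_{3,\mathbf b}|T_-(2)}{\varphi_{3,\mathbf b}}\right)\in M_3(\Gamma_{N(\mathbf b)}).
$$
\end{theorem}

The same argument proves the conjecture in general (Corollary \ref{cor:conj}). We borrow the functions $\Theta_r$ from \cite{GPY15, WW21}, but we treat their two lifts only as formal power series in $q$ and a second variable $\xi$. There are two steps.

(I) Both series are symmetric in $q$ and $\xi$. So if they first differ at $\xi^m$, the difference there is $\Delta^m$ times a weak Jacobi form of weight $12-r-12m$ and index $m$. This use of symmetry goes back to Aoki \cite{Aok00}. It was applied to paramodular forms of small level in \cite{IPY13} (see also the level $5$ example in \cite[\S 2]{GPY15}) and to root lattices in \cite{WW20}.

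(II) A nonzero weak Jacobi form of index $m$ for $D_r$ which is symmetric in $z_1,\dots,z_r$ has weight at least $-\max(r,4)\,m$. For Weyl invariant forms this can be read off from Wirthm\"uller's structure theorem \cite{Wir92}. We prove it directly in a few lines, by restricting to $z_r=0$ or dividing by a product of theta functions, as is done for the $D_n$-tower in \cite{AG19}.

For $r\leq11$ the two steps force $m\leq 1$, and the coefficients of $\xi$ agree by construction. Thus we need no orthogonal modular forms, no singular additive lift, no divisor of a Borcherds product and no K\"ocher principle.

Section \ref{sec:2} collects the facts about Jacobi forms that we use. Section \ref{sec:3} contains the formal identity, the conjecture and Theorem \ref{th:wt2}. Theorem \ref{th:wt3} is deduced in Section \ref{sec:4}.

\section{Jacobi forms of lattice index and their lifts}\label{sec:2}

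Let $L$ be an even positive definite lattice with dual $L^\vee$. For $\ell\in L^\vee$ and $\fz\in L\otimes\CC$ we put $\zeta^\ell=e^{2\pi i(\ell,\fz)}$.

\begin{definition}
Let $k$ and $t\geq0$ be integers. The space $J^w_{k,L,t}$ of \emph{weak Jacobi forms} of weight $k$ and index $t$ consists of the holomorphic functions
$$
\varphi(\tau,\fz)=\sum_{n\geq0}\sum_{\ell\in L^\vee}f(n,\ell)q^n\zeta^\ell
$$
on $\HH\times(L\otimes\CC)$ such that, for all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ and $x,y\in L$,
\begin{align*}
\varphi\left(\frac{a\tau+b}{c\tau+d},\frac{\fz}{c\tau+d}\right)&=(c\tau+d)^k e^{\pi i tc(\fz,\fz)/(c\tau+d)}\varphi(\tau,\fz),\\
\varphi(\tau,\fz+x\tau+y)&=e^{-\pi i t((x,x)\tau+2(x,\fz))}\varphi(\tau,\fz).
\end{align*}
\end{definition}

The second law implies that for each $n$ only finitely many $f(n,\ell)$ are nonzero. It also implies that a form of index $0$ is independent of $\fz$, hence is a modular form for $\SL_2(\ZZ)$. For $L=A_1$ we get the space $J^w_{k,t}$ of \cite{EZ85}, and we then write the expansion with $\ell\in\ZZ$ and $\zeta=e^{2\pi iz}$. The subspace $J_{k,t}$ of \emph{holomorphic} Jacobi forms is defined by $f(n,\ell)=0$ for $\ell^2>4tn$.

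For $\varphi\in J^w_{k,L,t}$ and $m\geq1$, the standard index raising operator (see \cite[\S 4]{EZ85} and \cite{Gri94}) is
\begin{equation}\label{eq:hecke}
(\varphi|T_-(m))(\tau,\fz)=\frac1m\sum_{\substack{ad=m\\ a>0}}\ \sum_{b=0}^{d-1}a^k\varphi\left(\frac{a\tau+b}{d},a\fz\right)\in J^w_{k,L,mt}.
\end{equation}
Summing over $b$ turns this into $\sum_{ad=m}a^{k-1}\sum_{n,\ell}f(nd,\ell)q^{an}\zeta^{a\ell}$. Hence, in the ring $\CC[\zeta^\ell:\ell\in L^\vee][[q,\xi]]$ of formal power series,
\begin{equation}\label{eq:sum}
\cL(\varphi):=\sum_{m\geq1}(\varphi|T_-(m))\,\xi^m
=\sum_{n\geq0,\ m\geq1}\ \sum_{\ell}f(nm,\ell)\sum_{a\geq1}a^{k-1}(q^n\zeta^\ell\xi^m)^a .
\end{equation}
In weight $k=0$ the sum over $a$ is a logarithm, so that
\begin{equation}\label{eq:prod}
\exp(-\cL(\varphi))=\prod_{n\geq0,\ m\geq1}\ \prod_\ell(1-q^n\zeta^\ell\xi^m)^{f(nm,\ell)} .
\end{equation}

The next two theorems define the objects which appear in Theorems \ref{th:wt2} and \ref{th:wt3}, and we use them for nothing else. In both, $Z=\left(\begin{smallmatrix}\tau&z\\z&\omega\end{smallmatrix}\right)$ lies in the Siegel upper half-space $\HH_2$, and $\xi=e^{2\pi iN\omega}$.

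\begin{theorem}[\cite{Gri94}; see {\cite[Theorem 3.1]{GPY15}}]\label{th:grit}
If $\phi\in J_{k,N}$ has constant term zero, then $\cL(\phi)$ converges on $\HH_2$ to a form $\Grit(\phi)\in M_k(\Gamma_N)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{GN98}}; see {\cite[Theorem 3.3]{GPY15}}]\label{th:borch}
Let $\psi=\sum c(n,\ell)q^n\zeta^\ell\in J^w_{0,N}$ have integral coefficients, and put $C=\frac14\sum_\ell\ell^2c(0,\ell)$. The product \eqref{eq:prod} for $\psi$ converges absolutely on $\{\im Z>\lambda I_2\}$ for large $\lambda$, and
$$
\Borch(\psi)=\eta^{c(0,0)}\prod_{\ell>0}(\vartheta_\ell/\eta)^{c(0,\ell)}\cdot e^{2\pi iC\omega}\exp(-\cL(\psi))
$$
extends to a meromorphic function on $\HH_2$.
\end{theorem}

We now specialize to the lattices $D_r=\{x\in\ZZ^r:\sum_jx_j\in 2\ZZ\}$, $r\geq1$, with the standard scalar product. Write $\fz=(z_1,\dots,z_r)$ and $\zeta_j^\nu=e^{2\pi i\nu z_j}$. The symmetric group $S_r$ acts by permuting the $z_j$. Define
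$$
P_r(\tau,\fz)=\prod_{j=1}^r\frac{\vartheta(\tau,z_j)}{\eta(\tau)^3}=p(\fz)+O(q),\qquad p(\fz)=\prod_{j=1}^r(\zeta_j^{1/2}-\zeta_j^{-1/2}).
$$
It is classical that $\vartheta/\eta^3$ transforms under $\SL_2(\ZZ)$ with the factor $(c\tau+d)^{-1}e^{\pi icz^2/(c\tau+d)}$, and that
$$
\vartheta(\tau,z+x\tau+y)=(-1)^{x+y}e^{-\pi i(x^2\tau+2xz)}\vartheta(\tau,z)\qquad(x,y\in\ZZ).
$$
The signs cancel for translations by $D_r$, so $P_r$ is an $S_r$-invariant element of $J^w_{-r,D_r,1}$.

\begin{lemma}\label{lem:div}
Let $t\geq1$, and suppose that $\varphi\in J^w_{k,D_r,t}$ vanishes whenever some $z_j$ lies in $\ZZ\tau+\ZZ$. Then $\varphi/P_r\in J^w_{k+r,D_r,t-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, $P_r$ vanishes exactly on the hypersurfaces $z_j=x\tau+y$ with $x,y\in\ZZ$, and to order one. So $\varphi/P_r$ is holomorphic on $\HH\times\CC^r$, and it obeys the required transformation laws. The coefficients of its Laurent expansion in $q$ are entire functions of $\fz$. Those of negative powers of $q$ vanish wherever $p(\fz)\neq0$, hence identically.
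\end{proof}

\section{Proof of Theorem \ref{th:wt2}}\label{sec:3}

The function $\Theta_r=\Delta P_r$ lies in $J^w_{12-r,D_r,1}$. If $z_j\in\ZZ\tau+\ZZ$, then $az_j\in\ZZ\frac{a\tau+b}{d}+\ZZ$, so every term of \eqref{eq:hecke} vanishes for $\varphi=\Theta_r$. Moreover $\Theta_r|T_-(2)=O(q)$ by \eqref{eq:sum}, because $\Theta_r=O(q)$. Thus $\Theta_r|T_-(2)$ can be divided by $\Delta$ and then, by Lemma \ref{lem:div}, by $P_r$. We obtain
$$
\Psi_r:=-\frac{\Theta_r|T_-(2)}{\Theta_r}=\sum_{n\geq0}\sum_\ell c(n,\ell)q^n\zeta^\ell\in J^w_{0,D_r,1}.
$$
Consider the two formal series
$$
G_r=\cL(\Theta_r),\qquad B_r=\xi\,\Theta_r\exp(-\cL(\Psi_r)).
$$
The following is the formal counterpart of \cite[Theorem 1.3]{WW21}.

\begin{theorem}\label{th:formal}
For $1\leq r\leq11$ we have $G_r=B_r$.
\end{theorem}

\begin{proof}
Write $G_r-B_r=\sum_{m\geq 0} h_m\xi^m$. Weights and indices add under multiplication, and the operators $T_-(m)$ commute with $S_r$. Hence each $h_m$ is an $S_r$-invariant element of $J^w_{12-r,D_r,m}$. Both series begin with $\Theta_r\xi$, so $h_0=h_1=0$.

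Suppose that $G_r\neq B_r$, and let $m\geq2$ be minimal with $h_m\neq0$. By Lemma \ref{lem:sym} below, the coefficient of $q^n$ in $h_m$ equals the coefficient of $q^m$ in $h_n$, which is zero for $n<m$. Therefore
$$
0\neq h_m/\Delta^m\in J^w_{12-r-12m,\,D_r,\,m}.
$$
Lemma \ref{lem:weight} below now gives
$$
\bigl(12-\max(r,4)\bigr)\,m\leq12-r .
$$
For $4\leq r\leq11$ this says $m\leq1$. For $r\leq3$ it implies $8m\leq11$. Both contradict $m\geq2$.
\end{proof}

\begin{lemma}\label{lem:sym}
The series $G_r$ and $B_r$ are invariant under the exchange of $q$ and $\xi$.
\end{lemma}

\begin{proof}
Since $\Theta_r=O(q)$, the terms with $n=0$ drop out of \eqref{eq:sum}. What remains is symmetric in $n$ and $m$. This settles $G_r$.

By \eqref{eq:theta},
\begin{equation}\label{eq:Theta}
\Theta_r=q\,p(\fz)\prod_{n\geq1}\Bigl((1-q^n)^{24-2r}\prod_{j=1}^r(1-q^n\zeta_j)(1-q^n\zeta_j^{-1})\Bigr).
\end{equation}
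By the symmetry of $G_r$, the coefficient of $q$ in $\Theta_r|T_-(2)$ is the coefficient of $q^2$ in $\Theta_r$. Reading the latter from \eqref{eq:Theta} and dividing by $-p(\fz)$, we find
\begin{equation}\label{eq:q0}
\sum_\ell c(0,\ell)\zeta^\ell=24-2r+\sum_{j=1}^r(\zeta_j+\zeta_j^{-1}).
\end{equation}
So \eqref{eq:Theta} says that $\Theta_r=q\,p(\fz)\prod_{n\geq1}\prod_\ell(1-q^n\zeta^\ell)^{c(0,\ell)}$. Together with \eqref{eq:prod} this gives
$$
B_r=q\,\xi\,p(\fz)\prod_{\substack{n,m\geq0\\(n,m)\neq(0,0)}}\prod_\ell(1-q^n\zeta^\ell\xi^m)^{c(nm,\ell)},
$$
which is symmetric in $q$ and $\xi$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $r\geq1$ and $t\geq0$. If $\varphi\in J^w_{k,D_r,t}$ is nonzero and $S_r$-invariant, then $k\geq-\max(r,4)\,t$.
\end{lemma}

\begin{proof}
We use induction on $r+t$. If $t=0$, then $\varphi$ is a nonzero modular form, so $k\geq0$. From now on let $t\geq1$.

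Let $r=1$, so that $D_1=2\ZZ$. By the argument principle, $\varphi(\tau,\cdot)$ has exactly $4t$ zeros modulo $2\ZZ\tau+2\ZZ$ unless it vanishes identically (this is \cite[Theorem 1.2]{EZ85} for $\varphi(\tau,2z)\in J^w_{k,2t}$). Hence $\varphi=g(\tau)z_1^\nu+O(z_1^{\nu+1})$ with $g\neq0$ and $\nu\leq4t$. The leading coefficient $g$ is a modular form of weight $k+\nu$ for $\SL_2(\ZZ)$, holomorphic at infinity. So $k\geq-\nu\geq-4t$.

Let $r\geq2$. The restriction of $\varphi$ to $z_r=0$ is an $S_{r-1}$-invariant element of $J^w_{k,D_{r-1},t}$. If it is nonzero, the claim follows by induction. Otherwise, by $S_r$-invariance, $\varphi$ vanishes on $z_j=0$ for every $j$. For $i\neq j$ the sum $e_i+e_j$ of two standard basis vectors lies in $D_r$. Translating by $(x\tau+y)(e_i+e_j)$, we see that $\varphi$ vanishes on $z_j=x\tau+y$ for all $x,y\in\ZZ$. By Lemma \ref{lem:div}, $\varphi/P_r$ is a nonzero $S_r$-invariant element of $J^w_{k+r,D_r,t-1}$. By induction,
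$$
k\geq-r-\max(r,4)(t-1)\geq-\max(r,4)\,t ,
$$
as required.
\end{proof}

\begin{corollary}\label{cor:conj}
The theta block conjecture holds.
\end{corollary}

\begin{proof}
Let $\phi=\phi_{\mathbf d}\in J_{k,N}$ with $k,N\geq1$. Then $1\leq r\leq11$. Since $\sum_jd_j^2=2N$ is even, $\mathbf d$ lies in $D_r$. The substitution $\fz=z\mathbf d$ therefore maps weak Jacobi forms of index $t$ for $D_r$ to weak Jacobi forms of index $Nt$ and the same weight. It commutes with every $T_-(m)$. It sends $\Theta_r$ to $\phi\neq0$, and hence $\Psi_r$ to $\psi:=-(\phi|T_-(2))/\phi\in J^w_{0,N}$. Theorem \ref{th:formal} becomes
\begin{equation}\label{eq:special}
\cL(\phi)=\xi\,\phi\,\exp(-\cL(\psi)).
\end{equation}

We check that the right-hand side is $\Borch(\psi)$. Since $k\geq1$, the coefficients of $\phi|T_-(2)$ are integers. By \eqref{eq:Theta}, $\phi$ is $q\,p(z\mathbf d)$ times a unit of $\ZZ[\zeta^{\pm1}][[q]]$, so $p(z\mathbf d)\psi$ has integral coefficients. As $p(z\mathbf d)\in\ZZ[\zeta^{\pm1}]$ has leading coefficient $\pm1$, the coefficients of $\psi$ are integers too. By \eqref{eq:q0},
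$$
\psi=24-2r+\sum_j(\zeta^{d_j}+\zeta^{-d_j})+O(q).
$$
So in Theorem \ref{th:borch} we have $C=N$, and the leading factor is $\eta^{24-3r}\prod_j\vartheta_{|d_j|}=\pm\phi$, which our sign convention replaces by $\phi$.

Thus \eqref{eq:special} says that $\Grit(\phi)=\Borch(\psi)$ for large $\im Z$, and then on all of $\HH_2$ by analytic continuation. This function lies in $M_k(\Gamma_N)$ by Theorem \ref{th:grit}.
\end{proof}

It remains to see that the theta blocks in Theorems \ref{th:wt2} and \ref{th:wt3} are holomorphic Jacobi forms. This fact and the following criterion are due to Gritsenko, Skoruppa and Zagier \cite{GSZ19}. We include direct proofs for completeness. Let $\delta(x)$ be the distance from $x\in\RR$ to $\frac12+\ZZ$.

\begin{lemma}\label{lem:hol}
Let $\mathbf d\in D_r$ have nonzero entries, and put $N=\frac12\sum_jd_j^2$. If $\sum_j\delta(d_jx)^2\geq(r-8)/4$ for all $x\in\RR$, then $\phi_{\mathbf d}\in J_{12-r,N}$.
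\end{lemma}

\begin{proof}
We have $\phi_{\mathbf d}=\Theta_r(\tau,z\mathbf d)\in J^w_{12-r,N}$. Suppose that $q^n\zeta^\ell$ occurs in it. By the series in \eqref{eq:theta}, there are $\nu_j\in\frac12+\ZZ$ with $\ell=\sum_j\nu_jd_j$ and $n\geq1-\frac r8+\frac12\sum_j\nu_j^2$. For all real $x$ we get
$$
n+\ell x+Nx^2\geq1-\frac r8+\frac12\sum_j(\nu_j+d_jx)^2\geq1-\frac r8+\frac12\sum_j\delta(d_jx)^2\geq0 .
$$
Hence $\ell^2\leq4Nn$.
\end{proof}

\begin{lemma}\label{lem:B}
For all real $y_1,\dots,y_s$,
$$
\sum_i\delta(y_i)^2+\sum_{i<j}\bigl(\delta(y_i-y_j)^2+\delta(y_i+y_j)^2\bigr)\geq\frac{s(s-1)}{12}.
$$
\end{lemma}

\begin{proof}
As $\delta$ is even and has period $1$, we may assume that $\frac12\geq y_1\geq\dots\geq y_s\geq0$. Then all $s^2$ arguments lie in $[0,1]$, where $\delta(u)^2=u^2-u+\frac14$. Expanding and completing squares, we find that the left-hand side is
$$
\frac{s^2}4+\sum_{i=1}^s\bigl((2s-1)y_i^2-(2s-2i+1)y_i\bigr)\geq\frac{s^2}4-\sum_{i=1}^s\frac{(2i-1)^2}{4(2s-1)} .
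$$
The last sum equals $s(2s+1)/12$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wt2}]
We may assume that $\varphi_{2,\mathbf a}\neq0$. Put
$$
(u_1,u_2,u_3)=(a_2+a_3+a_4,\ a_3+a_4,\ a_4).
$$
Then $\varphi_{2,\mathbf a}=\phi_{\mathbf d}$ with $r=10$, where the entries of $\mathbf d$ are $2a_1+a_2+a_4$, the three $u_i$, and the six numbers $u_i\pm u_j$ with $i<j$. We have
$$
\sum_jd_j^2=(2a_1+a_2+a_4)^2+5(u_1^2+u_2^2+u_3^2)=2N(\mathbf a),
$$
so $\mathbf d\in D_{10}$. Lemma \ref{lem:B} with $s=3$ and $y_i=u_ix$ gives $\sum_j\delta(d_jx)^2\geq\frac12$. Hence $\varphi_{2,\mathbf a}\in J_{2,N(\mathbf a)}$ by Lemma \ref{lem:hol}, and Corollary \ref{cor:conj} applies.
\end{proof}

\section{Proof of Theorem \ref{th:wt3}}\label{sec:4}

Weight $3$ requires one more inequality.

\begin{lemma}\label{lem:A}
For all real $y_1,y_2$ we have $\delta(y_1)^2+\delta(y_2)^2+\delta(y_1+y_2)^2\geq\frac1{12}$.
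\end{lemma}

\begin{proof}
The numbers $y_1$, $y_2$, $-y_1-y_2$ add up to $0$, whereas three elements of $\frac12+\ZZ$ add up to an element of $\frac12+\ZZ$. So $\delta(y_1)+\delta(y_2)+\delta(y_1+y_2)\geq\frac12$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wt3}]
We may assume that $\varphi_{3,\mathbf b}\neq0$. Put $(u_1,u_2)=(b_3+b_4,b_4)$. Then $\varphi_{3,\mathbf b}=\phi_{\mathbf d}$ with $r=9$ and
$$
\mathbf d=(b_1,\ 2b_2+b_3-b_1,\ u_1,\ u_2,\ u_1-u_2,\ u_1+u_2,\ b_5,\ b_6,\ b_5+b_6).
$$
We have
$$
\sum_jd_j^2=b_1^2+(2b_2+b_3-b_1)^2+3(u_1^2+u_2^2)+2(b_5^2+b_5b_6+b_6^2)=2N(\mathbf b),
$$
so $\mathbf d\in D_9$. Apply Lemma \ref{lem:B} to $(u_1x,u_2x)$ and Lemma \ref{lem:A} to $(b_5x,b_6x)$. This gives $\sum_j\delta(d_jx)^2\geq\frac16+\frac1{12}=\frac14$. Hence $\varphi_{3,\mathbf b}\in J_{3,N(\mathbf b)}$ by Lemma \ref{lem:hol}, and Corollary \ref{cor:conj} applies.
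\end{proof}

We close with two remarks on the scope of the method.

\begin{remark}
Theorem \ref{th:formal} can be pulled back along any isometric embedding $L\to D_r$ whose image lies in no coordinate hyperplane. In particular it gives, as identities of Fourier--Jacobi series, the formulas of \cite{Wan19} for the lattices $L_4$ and $L_6$. The embeddings into $D_{10}$ and $D_9$ are given by the arguments of the theta factors. We have not shown that $G_r$ itself defines a meromorphic orthogonal modular form for $9\leq r\leq11$. That is part of \cite[Theorem 1.3]{WW21}, and the conjecture does not need it.
\end{remark}

\begin{remark}
For $r\geq4$ the powers of $P_r$ show that Lemma \ref{lem:weight} is sharp. The proof of Theorem \ref{th:formal} works exactly when the weight $12$ of $\Delta$ exceeds the number $r$ of theta factors, that is, when the theta block has positive weight.
\end{remark}

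\end{document}
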